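\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Def]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
\title[A short proof of Fan's entropy formula]{A short proof of Fan's entropy formula on Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan expressed the categorical entropy of $\T_{\cO}\circ(-\otimes\cO(-1))$ on a strict Calabi--Yau manifold of dimension at least three in terms of the Hilbert polynomial. We give a short proof of his formula, by writing down a weighted count of cohomology that is multiplied by exactly the same constant at each iteration. We then deduce that the conjecture of Kikuta and Takahashi fails on every strict Calabi--Yau manifold of even dimension.
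\end{abstract}

\maketitle

\section{Introduction}

Categorical entropy, defined by Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK}, measures how quickly a generator of a triangulated category becomes complicated under the iterates of a functor. For the standard autoequivalences of the derived category $\D^b(X)$ of a smooth projective variety, it was determined by Kikuta and Takahashi \cite{KT}. A Calabi--Yau manifold also carries spherical twists, and Fan found the following formula for an autoequivalence that involves one of them. The purpose of this note is to give a simpler proof.

\begin{Thm}[\cite{Fan}; = Theorem \ref{Thm:main}]\label{Thm:intro}
Suppose that $X$ is a complex strict Calabi--Yau manifold of dimension $d\geq3$ with an ample divisor $H$, and put $\Phi:=\T_{\cO_X}\circ(-\otimes\cO(-H))$. For every $t\in\R$, the equation
$$
\sum_{k\geq1}\chi(\cO(kH))\,e^{-k\lambda}=e^{(d-1)t}
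$$
has exactly one solution $\lambda>0$, and $h_t(\Phi)=\lambda$. In particular $h_t(\Phi)>0$.
\end{Thm}

The only earlier proof that we know of is the original one, in which $H$ is very ample. It derives a two-index recursion for the dimensions of certain $\Hom$ spaces and solves it by a sum over ordered partitions. A monotonicity argument then gives a one-index recursion, whose growth rate is first shown to be positive and then identified by two further inductions \cite[Section 3]{Fan}.

We go in the opposite direction. We \emph{define} $\lambda$ by the equation, and use it to weight all negative twists of an object at once:
$$
\mu(E):=\sum_{k\geq1}\sum_{l\in\Z}\dim H^l(X,E(-kH))\,e^{-k\lambda-lt}.
$$
The equation for $\lambda$ is exactly what makes
$$
\mu(\Phi E)=e^{\lambda}\mu(E)
$$
hold along the forward orbit of a suitable generator. Both inequalities between $h_t(\Phi)$ and $\lambda$ follow directly from this identity, so none of the combinatorics or asymptotic analysis just described is needed. The general results that we quote are also quoted in \cite{Fan}.

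The exact triangle in the proof of Lemma \ref{Lemma:scale}, and the degree argument that splits its long exact sequence, are taken from \cite[Lemma 3.2]{Fan} and proved again here. Our contribution is the function $\mu$ and the identity above. Bounding entropy from below by a function that is subadditive on triangles is a familiar idea \cite{DHKK,Ikeda}, and for $t=0$ our $\mu$ is a mass function in the sense of \cite{FFHKL}. Weighting by the root of a characteristic equation is a classical device of renewal theory \cite[Chapter XIII]{Feller}.

Fan used his formula to disprove a conjecture of Kikuta and Takahashi \cite{KT}. Modelled on the Gromov--Yomdin theorem, it predicts that $h_0(\Phi)=\log\rho(\Phi_{H^*})$ for every autoequivalence, where $\rho(\Phi_{H^*})$ is the spectral radius of the induced map on $H^*(X;\C)$. His counterexamples are the Calabi--Yau hypersurfaces of even dimension $d\geq4$. Others were later found on K3 surfaces \cite{Ouchi}, on surfaces with a $(-2)$-curve \cite{Mattei}, on certain divisors in products of projective spaces \cite{BK}, and on hyperk\"ahler manifolds \cite{Yoshida}. As a complement, we show by linear algebra that the restriction to hypersurfaces is unnecessary.

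\begin{Prop}[= Proposition \ref{Prop:even}]
If $d$ is even in Theorem \ref{Thm:intro}, then $h_0(\Phi)>\log\rho(\Phi_{H^*})$.
\end{Prop}

With one modification, the proofs also apply when $d\leq2$ (Remark \ref{Rmk:low}). This gives the exact entropy on K3 surfaces, where Ouchi \cite{Ouchi} obtained a lower bound for $h_0(\Phi)$.

\section{Preliminaries}

Throughout, $X$ is a smooth complex projective variety of dimension $d\geq1$.

\subsection{Categorical entropy}
An object $G$ is a \emph{split generator} of $\D^b(X)$ if every object can be obtained from it by taking shifts, cones and direct summands.

\begin{Def}[\cite{DHKK}]\label{Def:entropy}
Let $G$ be a split generator and $t\in\R$. The \emph{complexity} $\delta_t(G,F)$ of an object $F$ is the infimum of $\sum_{i=1}^re^{n_it}$ over all sequences of exact triangles
$$
A_{i-1}\ra A_i\ra G[n_i]\xrightarrow{+1}\qquad(1\leq i\leq r)
$$
in which $A_0=0$ and $F$ is a direct summand of $A_r$. The \emph{categorical entropy} of an autoequivalence $\Phi$ is
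$$
h_t(\Phi):=\lim_{n\ra\infty}\frac1n\log\delta_t(G,\Phi^nG).
$$
\end{Def}

By \cite{DHKK}, this limit exists and is the same for every $G$. We need two more standard facts.

\begin{Prop}[{\cite[Theorem 2.7]{DHKK}, \cite[Section 3]{KT}}]\label{Prop:Ext}
For any two split generators $G,G'$ and any autoequivalence $\Phi$ of $\D^b(X)$,
$$
h_t(\Phi)=\lim_{n\ra\infty}\frac1n\log\sum_{l\in\Z}\dim\Hom(G,\Phi^nG'[l])\,e^{-lt}.
$$
\end{Prop}

\begin{Prop}[{\cite[Theorem 4]{Orlov}}]\label{Prop:Orlov}
The direct sum of any $d+1$ consecutive integer powers of a very ample line bundle is a split generator of $\D^b(X)$.
\end{Prop}

\subsection{The spherical twist along the structure sheaf}
One calls $X$ \emph{strict Calabi--Yau} when its canonical bundle is trivial and $H^i(X,\cO_X)$ vanishes for $0<i<d$. In this case Seidel and Thomas \cite{ST} construct an autoequivalence $\T_{\cO_X}$ of $\D^b(X)$, the \emph{spherical twist}, together with an exact triangle
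\begin{equation}\label{eq:twist}
\RG(F)\otimes\cO_X\xrightarrow{\ \ev\ }F\longrightarrow\T_{\cO_X}(F)\xrightarrow{+1}
\end{equation}
for every object $F$.

\section{Computation of the entropy}

\subsection*{Notation}
\begin{itemize}
\item $X$ is strict Calabi--Yau, $H$ is an ample divisor, $\cO:=\cO_X$ and $E(k):=E\otimes\cO(kH)$.
\item $a_k:=\chi(\cO(k))$, a polynomial of degree $d$ in $k$. For $k\geq1$, Kodaira vanishing and Serre duality give $a_k=h^0(\cO(k))\geq0$ and
\begin{equation}\label{eq:Kodaira}
\RG(\cO(-k))\cong\C^{a_k}[-d].
\end{equation}
\item $G:=\bigoplus_{i=1}^N\cO(i)$ and $G':=\bigoplus_{i=1}^N\cO(-i)$, with $N$ so large that both are split generators. By Proposition \ref{Prop:Orlov} we may take $N=m(d+1)$, where $mH$ is very ample.
\end{itemize}

\begin{Thm}\label{Thm:main}
Suppose that $d\geq3$, and put $\Phi:=\T_{\cO}\circ(-\otimes\cO(-1))$. For every $t\in\R$, the equation
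\begin{equation}\label{eq:lambda}
\sum_{k\geq1}a_ke^{-k\lambda}=e^{(d-1)t}
\end{equation}
has exactly one solution $\lambda>0$, and $h_t(\Phi)=\lambda$.
\end{Thm}

The $a_k$ are non-negative values of a polynomial of positive degree. So on $\lambda>0$ the left side of \eqref{eq:lambda} is finite, continuous, and strictly decreasing from $\infty$ to $0$. This proves the first assertion. Fix $t$, let $\lambda$ be the solution, and for $E\in\D^b(X)$ set
$$
p(E):=\sum_{l\in\Z}\dim H^l(X,E)\,e^{-lt},\qquad
\mu(E):=\sum_{k\geq1}e^{-k\lambda}\,p(E(-k))\in[0,\infty].
$$
The function $p$, and hence $\mu$, is additive on direct sums, is subadditive on exact triangles, and is multiplied by $e^{nt}$ under the shift $[n]$.

Call $E$ \emph{sparse} if, for every $k\geq1$, the cohomology $H^{\bullet}(X,E(-k))$ is concentrated in degrees belonging to $d+(d-1)\Z$.

\begin{Lemma}\label{Lemma:scale}
If $E$ is sparse, then $\Phi E$ is sparse and $\mu(\Phi E)=e^{\lambda}\mu(E)$.
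\end{Lemma}

\begin{proof}
Let $k\geq1$. Take $F=E(-1)$ in \eqref{eq:twist}, rotate, tensor with $\cO(-k)$ and apply $\RG$. By \eqref{eq:Kodaira}, the result is an exact triangle
\begin{equation}\label{eq:triangle}
\RG(E(-k-1))\ra\RG((\Phi E)(-k))\ra\RG(E(-1))^{\oplus a_k}[1-d]\xrightarrow{+1}.
\end{equation}
The outer terms have cohomology only in the degrees $d+(d-1)\Z$. Hence so does the middle term, and $\Phi E$ is sparse. As $d\geq3$, no two of these degrees are consecutive, so all connecting maps vanish and
$$
p((\Phi E)(-k))=p(E(-k-1))+a_ke^{(1-d)t}\,p(E(-1)).
$$
Multiply by $e^{-k\lambda}$ and sum over $k\geq1$. By \eqref{eq:lambda}, the coefficients of $p(E(-1))$ add up to $1$. Therefore
\[
\mu(\Phi E)=\sum_{k\geq1}e^{-k\lambda}p(E(-k-1))+p(E(-1))=e^{\lambda}\mu(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
By \eqref{eq:Kodaira}, the object $G'$ is sparse, and
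$$
\mu(G')=e^{-dt}\sum_{i=1}^N\sum_{k\geq1}a_{i+k}e^{-k\lambda}
$$
is finite and positive. Lemma \ref{Lemma:scale} gives $\mu(\Phi^nG')=e^{n\lambda}\mu(G')$ for all $n\geq0$.

If $\Phi^nG'$ is a direct summand of an object built from $G'[n_1],\dots,G'[n_r]$ as in Definition \ref{Def:entropy}, then subadditivity gives
$$
e^{n\lambda}\mu(G')=\mu(\Phi^nG')\leq\mu(G')\sum_{i=1}^re^{n_it}.
$$
Thus $\delta_t(G',\Phi^nG')\geq e^{n\lambda}$, and $h_t(\Phi)\geq\lambda$.

Keeping only the first $N$ terms of the series $\mu(\Phi^nG')$, we get
$$
\sum_{l\in\Z}\dim\Hom(G,\Phi^nG'[l])\,e^{-lt}
=\sum_{k=1}^Np((\Phi^nG')(-k))
\leq e^{N\lambda}\,e^{n\lambda}\mu(G').
$$
Thus $h_t(\Phi)\leq\lambda$ by Proposition \ref{Prop:Ext}.
\end{proof}

\begin{Rmk}\label{Rmk:low}
Theorem \ref{Thm:main} remains true for $d=1,2$. Only Lemma \ref{Lemma:scale} used $d\geq3$, and it holds in every dimension with a different notion of sparseness.

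Let $\cA$ be the class of coherent sheaves $F$ with $H^i(X,F(-k))=0$ for all $i<d$ and $k\geq1$. It contains $\cO$, and it is closed under extensions and under $-\otimes\cO(-1)$. Now call a complex sparse if all its cohomology sheaves lie in $\cA$. Then $G'$ is sparse.

Let $E$ be sparse. The map $\ev:\RG(E(-1))\otimes\cO\ra E(-1)$ is zero on cohomology sheaves, because those of the source are trivial bundles and those of the target have no non-zero sections. We obtain exact sequences
$$
0\ra\cH^l(E)(-1)\ra\cH^l(\Phi E)\ra H^{l+1}(X,E(-1))\otimes\cO\ra0,
$$
so $\Phi E$ is sparse. For any sparse $C$ and $k\geq1$, the hypercohomology spectral sequence has a single non-zero column, and gives an isomorphism
$$
H^l(X,C(-k))\cong H^d(X,\cH^{l-d}(C)(-k))
$$
that is natural in $C$. The source and target of $\ev$ are sparse, so $\ev\otimes\cO(-k)$ induces zero on $H^\bullet(X,-)$. Up to sign, these induced maps are the connecting maps of \eqref{eq:triangle}. The rest of the proof is unchanged.
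\end{Rmk}

\section{Counterexamples in even dimension}

We keep the notation of Section 3. The case $d=2$ below relies on Remark \ref{Rmk:low}, and for very ample $H$ it is due to Ouchi \cite{Ouchi}.

\begin{Prop}\label{Prop:even}
If $d$ is even, then $h_0(\Phi)>\log\rho(\Phi_{H^*})$.
\end{Prop}

\begin{proof}
Let $v=\sqrt{\mathrm{td}_X}$ be the Mukai vector of $\cO$, and put $\chi(u):=\int_Xu\cdot v$ for $u\in H^*(X;\C)$. Tensoring with $\cO(-1)$ acts on cohomology by the unipotent operator $L$ of multiplication by $e^{-H}$. The twist $\T_{\cO}$ has kernel $\mathrm{Cone}(\cO_{X\times X}\ra\cO_\Delta)$, so it acts by $u\mapsto u-\chi(u)v$ (see \cite[Section 8.1]{Huy}). Hence
$$
\Phi_{H^*}(u)=Lu-\chi(Lu)v.
$$

Let $u$ be an eigenvector whose eigenvalue $z$ satisfies $|z|>1$, and put $c:=\chi(Lu)$. Then $(z-L)u=-cv$. Since $L$ is unipotent, it follows that $c\neq0$ and $Lu=-c\sum_{k\geq1}z^{-k}L^kv$. As $d$ is even, Riemann--Roch and \eqref{eq:Kodaira} give $\chi(L^kv)=\chi(\cO(-k))=a_k$. Applying $\chi$ and dividing by $-c$, we find
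\begin{equation}\label{eq:eigen}
\sum_{k\geq1}a_kz^{-k}=-1.
\end{equation}

Suppose that some eigenvalue has $|z|\geq e^{h_0(\Phi)}$. By Theorem \ref{Thm:main}, we have $|z|>1$ and $\sum_{k\geq1}a_k|z|^{-k}\leq1$. Together with \eqref{eq:eigen}, this forces $z^{-k}$ to be a negative real number whenever $a_k>0$, and so for all large $k$. This is impossible, since $z^{-2k}=(z^{-k})^2$.
\end{proof}

\begin{Rmk}
Let $X\subset\PP^{d+1}$ be a smooth hypersurface of degree $d+2$, with $d$ even and $H$ the hyperplane class. The series
$$
1+\sum_{k\geq1}a_kx^k=\frac{1-x^{d+2}}{(1-x)^{d+2}}
$$
has no zero with $|x|<1$, so \eqref{eq:eigen} gives $\rho(\Phi_{H^*})\leq1$. Since $\det\Phi_{H^*}=1-\chi(\cO)=-1$, we recover the equality $\rho(\Phi_{H^*})=1$, which is proved in \cite[Proposition 4.1]{Fan} by means of graded matrix factorizations.
\end{Rmk}

\end{document}
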